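# Crystalline lifts over $p$-adic fields with arbitrary perfect residue field

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We extend the theorem of Emerton and Gee on the existence of crystalline lifts from finite extensions of $\mathbf Q_p$ to all complete discretely valued fields of mixed characteristic with perfect residue field. A new obstruction appears in this generality. It comes from characters, and a tamely ramified extension removes it.

### 1.1. Motivation

Let $K$ be a complete discretely valued field of characteristic zero, with perfect residue field $k$ of characteristic $p$. When $k$ is finite, every continuous $\bar\rho:G_K\to\mathrm{GL}_d(\overline{\mathbf F}_p)$ has a crystalline lift with regular Hodge–Tate weights [EG, Theorems 1.2.2 and 6.4.4].

Crystalline representations make sense for any perfect $k$, but the proof in [EG] depends on $k$ being finite. It counts dimensions on a stack of finite type and on Noetherian lifting rings. When $k$ is infinite the lifting rings are not Noetherian, the obstruction groups $H^2$ can be infinite, and they need not vanish after a generic unramified twist.

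### 1.2. Our main theorems

Write $G=G_K$, and let $I$ be its inertia subgroup. A character $\theta:I\to\overline{\mathbf F}_p^\times$ has an open stabilizer $G_\theta\subseteq G$. We call $\theta$ *liftable* if it is the restriction to $I$ of the reduction of a crystalline character $G_\theta\to\overline{\mathbf Z}_p^\times$.

Every irreducible $\overline{\mathbf F}_p$-representation of $G$ has the form $\mathrm{Ind}_{G_\theta}^G(\theta\otimes U)$, where $\theta$ has been extended to $G_\theta$ and $U$ is unramified and irreducible. Let $\mu(\bar\rho)$ be the largest value of $\dim U$ among the Jordan–Hölder factors of $\bar\rho$. If $G_k$ is abelian, and in particular if $k$ is finite, then $\mu(\bar\rho)=1$ for all $\bar\rho$.

**1.2.1. Theorem.** *Let $\bar\rho:G_K\to\mathrm{GL}_d(\overline{\mathbf F}_p)$ be continuous. Then $\bar\rho$ has a lift $\rho:G_K\to\mathrm{GL}_d(\overline{\mathbf Z}_p)$ with the following properties.*

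1. *$\rho$ becomes crystalline over a finite tamely ramified extension of $K$.*
2. *$\rho$ is crystalline if every character occurring in $\bar\rho^{\mathrm{ss}}|_I$ is liftable.*
3. *Each labelled Hodge–Tate weight of $\rho$ has multiplicity at most $\mu(\bar\rho)$. In particular the weights are regular if $\mu(\bar\rho)=1$.*
4. *$\rho$ is ordinary if all Jordan–Hölder factors of $\bar\rho$ are one-dimensional.*

There is no restriction on $p$, $d$ or $k$. Combining the theorem with Proposition 3.1.2 gives the following.

**1.2.2. Corollary.** *Suppose that $K=W(k)[1/p]$, or that $k$ contains $\overline{\mathbf F}_p$, or that $K$ contains a finite extension $M/\mathbf Q_p$ with $e(K/M)$ a power of $p$. Then every continuous $\bar\rho:G_K\to\mathrm{GL}_d(\overline{\mathbf F}_p)$ has a crystalline lift.*

The hypothesis in Theorem 1.2.1(2) cannot be omitted: Example 3.1.3 gives a field $K$ and a character of $G_K$ with no crystalline lift. On the other hand, if all characters of the fields $K(\mu_{p^m-1})$, $m\ge1$, have crystalline lifts, then the theorem shows that all representations do.

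The first step of the proof also extends a theorem of Luo [Luo] to infinite residue fields.

**1.2.3. Theorem.** *If $\mathbf F$ is a finite field of characteristic $p$, then every continuous $G_K\to\mathrm{GL}_d(\mathbf F)$ lifts to $\mathrm{GL}_d(W(\mathbf F))$.*

### 1.3. Lifting and perturbing

Our substitute for Tate duality is an isomorphism $H^2(G,M)\cong H^1(G_k,M(-1)_I)$. Although this group can be infinite, it is controlled by the finite module $M(-1)_I$.

We first filter $\bar\rho$ using wild inertia, and lift the $i$-th layer with an $i$-th Tate twist. All the obstructions then vanish. The resulting lift $V$ need not be de Rham.

We then show that $V$ is a $p$-adic limit of representations with the properties in Theorem 1.2.1. Any representation close enough to $V$ still lifts $\bar\rho$. We would like to separate the weights of the constituents of $V$ by twisting them by large, $p$-adically small powers of the cyclotomic character. After making the extension classes generic, this is obstructed only between neighbouring constituents. We remove these obstructions either by moving a Hodge filtration or by balancing the twist against an unramified deformation. The pairs to which neither method applies already form crystalline extensions, and we twist their two members together.

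### 1.4. Further questions

We do not prove that the weights can be made regular when $\mu(\bar\rho)>1$, and we know of no counterexample. Our argument also gives no bound on the weights comparable to the interval $[0,dp-1]$ obtained in [EG] for finite $k$.

### 1.5. Previous work

For finite $k$, Böckle constructed lifts modulo $p^2$ [Böc], and Gee–Herzig–Liu–Savitt constructed crystalline lifts in many cases using unramified twists [GHLS]. After [EG], Böckle–Iyengar–Paškūnas gave another construction of lifts to characteristic zero [BIP]. Lin has obtained crystalline lifts for other reductive groups; see [Lin]. When $k$ is algebraically closed, $H^2$ vanishes and there is no obstruction to lifting extensions. We are not aware of earlier results for general $k$.

Luo [Luo] proved Theorem 1.2.3 for local fields, following work of Conti–Demarche–Florence [CDF]. The idea of Tate twisting the successive layers of a filtration is taken from these papers, and Section 3.2 adapts Luo's argument. Proposition 2.1.1 is a form of the duality of Serre and Bégueri [Ser1, Bég], for which we include a direct proof. The use of generic extensions to shrink $H^2$ is modelled on [EG]. Semistable representations appear as limits of crystalline ones, in a direction given by the $\mathcal L$-invariant, in [GS] and [CGY]. Case (b) of Proposition 5.2.2 is an instance of this.

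### 1.6. An outline of the paper

Section 2 contains the Galois cohomology that we need. Section 3 treats characters and constructs a first lift. Section 4 studies cocycles in $p$-adically convergent sequences of representations. Section 5 proves Theorem 1.2.1.

### 1.7. Notation and conventions

Let $K_0=W(k)[1/p]$, let $P\subset I$ be the wild inertia group, and let $\mathbf C$ be the completion of $\overline K$. The groups $I$ and $G_k=G/I$ have $p$-cohomological dimension at most $1$. A homomorphism from a profinite group with this property lifts through any surjection with pro-$p$ kernel [Ser2, I.3.4, II.2.2, II.3.3].

Our coefficients are a finite extension $E/\mathbf Q_p$, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbf F$. A *representation* is a finite-dimensional continuous $E$-representation of $G$. A *lattice* is a finite free $\mathcal O$-module with a continuous $G$-action. All cochains are continuous.

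The cyclotomic character $\epsilon$ has Hodge–Tate weight $1$, which is opposite to the convention of [EG]. Put $\ell=\log\epsilon\in H^1(G,\mathbf Q_p)$. For a $\mathbf Q_p$-embedding $\iota:E\to\overline K$, the $\iota$-labelled weights of $V$ are the Hodge–Tate weights of $V\otimes_{E,\iota}\mathbf C$. They depend only on the $G$-orbit of $\iota$. *Ordinary* means that there is a full invariant flag along which the labelled weights strictly decrease, starting from the invariant line.

We use Tate's theorem [Tate]: $H^0$ and $H^1$ of $\mathbf C(j)$ vanish for $j\ne0$, while $H^0(G,\mathbf C)=K$ and $H^1(G,\mathbf C)=K\ell$. With $B_e=B_{\mathrm{cris}}^{\varphi=1}$, there are exact sequences of Banach representations
$$0\to\mathbf Q_p\to\mathrm{Fil}^{-h}B_e\to\mathrm{Fil}^{-h}B_{\mathrm{dR}}/B_{\mathrm{dR}}^+\to0.\tag{1.7.1}$$
For $h\gg0$ the connecting map is the Bloch–Kato exponential $\exp:D_{\mathrm{dR}}(M)/\mathrm{Fil}^0\to H^1(G,M)$. Its composite with restriction to $I$ has a kernel of finite $\mathbf Q_p$-dimension, because $(B_e\otimes M)^I$ is finite-dimensional. For $U$ unramified we write $D_K(U)=(\mathbf C\otimes U)^G=D_{\mathrm{dR}}(U(1))$. This is an exact functor of $U$.

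## 2. Galois cohomology

In this section we compute $H^2$, establish two consequences of $k$ being infinite, and recall when an extension is crystalline.

### 2.1. The obstruction group

For a $G$-module $M$ put $\Lambda(M)=M(-1)_I$, the coinvariants of inertia. This functor is right exact.

**2.1.1. Proposition.** *For finite $p$-primary $G$-modules $M$ there are natural maps*
$$v:H^i(G,M)\to H^{i-1}(G_k,\Lambda(M)),$$
*which are surjective for $i=1$ and bijective for $i=2$. They commute, up to sign, with the connecting maps of any short exact sequence on which $\Lambda$ is exact.*

*Proof.* The Pontryagin dual of $\Lambda(M)$ is $\mathrm{Hom}_I(M,\mu_{p^\infty})$. An element of this group gives a map
$$H^1(I,M)\to (K^{\mathrm{ur}})^\times\otimes\mathbf Q_p/\mathbf Z_p\xrightarrow{\ \mathrm{val}\ }\mathbf Q_p/\mathbf Z_p.$$
We thus obtain a natural $G_k$-equivariant map $\nu:H^1(I,M)\to\Lambda(M)$. We claim that $\nu$ is surjective and that $H^1(G_k,\ker\nu)=0$.

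Suppose first that $M=\mathrm{Ind}_{G_L}^G\mu_{p^n}$, with $L/K$ finite. By Shapiro's lemma, $\nu$ is induced from the valuation $(L^{\mathrm{ur}})^\times/p^n\to\mathbf Z/p^n$. The kernel of the valuation is a quotient of $(1+\mathfrak m)/(1+\mathfrak m^r)$ for large $r$, where $\mathfrak m$ is the maximal ideal of $\mathcal O_{L^{\mathrm{ur}}}$. This group is a successive extension of copies of $\bar k$. The claim follows from the additive Hilbert 90 and the bound $\mathrm{cd}_p\,G_k\le1$.

Any $M$ is a quotient of a finite sum $M_0$ of such modules. Both $H^1(I,-)$ and $\Lambda$ are right exact, so $\nu$ is always surjective. Applying this to $\ker(M_0\to M)$, we see that $\ker\nu_{M_0}\to\ker\nu_M$ is surjective. This proves the claim.

Compute $R\Gamma(I,M)$ using the standard coinduced resolution of $M$, and truncate it in degrees $\le1$. Since $\mathrm{cd}_p\,I\le1$, this gives an exact functor to complexes of discrete $G_k$-modules which still computes $R\Gamma(I,M)$. It maps to $\Lambda(M)[-1]$ by $\nu$. Taking $G_k$-hypercohomology defines $v$ and gives the compatibility with connecting maps. The fibre has cohomology $M^I$ in degree $0$ and $\ker\nu$ in degree $1$. It therefore has no hypercohomology in degrees $\ge2$. ∎

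**2.1.2. Lemma.** *Let $T$ be a lattice with $\Lambda(T)$ free over $\mathcal O$, and let $N\in\Lambda(T)^G$. Any cocycle $c\in Z^1(G,T/\varpi^n)$ with $v(c)=N\bmod\varpi^n$ lifts to a cocycle $\tilde c\in Z^1(G,T)$ with $v(\tilde c)=N$. Moreover $v$ induces an isomorphism $H^2(G,T)\cong H^1(G_k,\Lambda(T))$.*

*Proof.* The functor $\Lambda$ is exact on $0\to T/\varpi\to T/\varpi^{n+1}\to T/\varpi^n\to0$. So $v$ identifies the obstruction to lifting $c$ with the obstruction to lifting the invariant $N\bmod\varpi^n$, which is zero. Since $v$ is surjective on $H^1(G,T/\varpi)$, we can adjust the lift to have invariant $N\bmod\varpi^{n+1}$. Now iterate.

Taking $N=0$ shows that the kernels of $v$ on the groups $H^1(G,T/\varpi^n)$ have surjective transition maps. These kernels have finite index, so $\varprojlim^1H^1(G,T/\varpi^n)=0$. The last assertion follows by passing to the limit. ∎

**2.1.3. Lemma.** *Let $T$ be a lattice. If a nonzero $w\in\mathcal O$ kills $\Lambda(T)$, then it kills $H^2(G,T)$.*

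*Proof.* By Proposition 2.1.1, $w$ kills $H^2(G,T/pw)$. For a $2$-cocycle $u$ we can therefore write $wu=dy+pwu'$, with $u'$ again a cocycle. Iterate and sum the resulting series. ∎

We call a representation $M$ *unobstructed* if $\Lambda(M)=0$. In this case $H^2(G,M)=0$. An extension of unobstructed representations is unobstructed, and $\mathrm{Hom}(Q,S)$ is unobstructed if and only if $\mathrm{Hom}_I(S,Q(1))=0$.

### 2.2. Infinite residue fields

In this subsection $k$ is infinite, so that $K_0$ has infinite dimension over $\mathbf Q_p$.

**2.2.1. Lemma.** *If $M\ne0$ is de Rham and unobstructed, then $H^1(G,M)$ is infinite-dimensional.*

*Proof.* Let $T\subset M$ be a lattice. The module $Z^1(G,T)$ is $p$-adically complete and torsion free, and the coboundaries are finitely generated. So $H^1(G,M)$ is finite-dimensional if and only if $H^1(G,T)/p$ is finite.

Suppose that $p^c$ kills $\Lambda(T)$. By Lemma 2.1.3, $H^1(G,T)/p$ is the image of $H^1(G,T/p^{c+1})\to H^1(G,T/p)$. Choose $j\gg0$ with $\epsilon^j\equiv1\pmod{p^{c+1}}$. By Nakayama's lemma $p^c$ also kills $\Lambda(T(j))$, so that $H^1(G,T)/p\cong H^1(G,T(j))/p$. Finally $D_{\mathrm{dR}}(M(j))/\mathrm{Fil}^0$ is a nonzero $K$-vector space, so the exponential shows that $H^1(G,M(j))$ is infinite-dimensional. ∎

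**2.2.2. Lemma.** *Let $U$ be unramified and let $x\in D_K(U)$. The elements $a\in K_0$ such that $\exp(ax)\cup\ell=0$ in $H^2(G,U(1))$ form an infinite-dimensional $\mathbf Q_p$-vector space.*

*Proof.* Put $\lambda(x)=\exp(x)\cup\ell$. Under the isomorphisms of Lemma 2.1.2, restriction from $K_0$ to $K$ on $H^2(-,U(1))$ is multiplication by $[K:K_0]$. Thus corestriction is bijective. It takes $\lambda(x)$ to $\lambda(\mathrm{Tr}_{K/K_0}x)$, so we may assume that $K=K_0$.

Extend the Frobenius $\sigma$ of $K_0^{\mathrm{ur}}$ to an automorphism of $\overline K$. It acts on $\mathbf C$ and on (1.7.1). Conjugation by it is an automorphism of $G$ which preserves $\ell$ and induces the identity on $G_k$. By transport of structure, it acts on $D_K(U)$ as the usual $\sigma$-semilinear Frobenius $\varphi$, and it acts trivially on $H^2(G,U(1))=H^1(G_k,U)$. Hence $\lambda\circ\varphi=\lambda$.

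Choose a nontrivial relation $\sum_{i=0}^rc_i\varphi^i(x)=0$ with $c_i\in K_0$. Multiplying by $w\in K_0$ and applying $\lambda$ gives
$$\lambda\Bigl(\Bigl(\sum_i\sigma^{-i}(c_iw)\Bigr)x\Bigr)=0.$$
The map $w\mapsto\sum_i\sigma^{-i}(c_iw)$ is a nonzero linear difference operator of order at most $r$. Its kernel has dimension at most $r$ over $\mathbf Q_p$, so its image is infinite-dimensional. ∎

### 2.3. Crystalline extensions

The following lemma is standard, and holds for any perfect $k$.

**2.3.1. Lemma.**

1. *Let $0\to S\to V\to Q\to0$ be exact, with $S$ and $Q$ crystalline. If every weight of $S$ exceeds every weight of $Q$ by at least $2$, then $V$ is crystalline.*
2. *Let $V$ have a decreasing filtration with $\mathrm{gr}^iV=U_i(i)$, where each $U_i$ is unramified. If $v$ kills the extension classes between consecutive graded pieces, then $V$ is crystalline.*

*Proof.* By Tate's theorem, $H^1(G,B_{\mathrm{dR}}^+\otimes M)=0$ if $M$ is de Rham with weights $\ge1$. So in both cases $V$ is de Rham, and hence potentially semistable [Ber]. It is then semistable, since inertia acts on $D_{\mathrm{pst}}(V)$ unipotently and through a finite quotient.

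The monodromy operator lowers Frobenius slopes by $1$, and a crystalline representation with weights in $[a,b]$ has slopes in $[-b,-a]$. This proves (1). It also reduces (2) to the case of two consecutive graded pieces. On $I$ such an extension is given by Kummer classes of valuation zero, and these are crystalline. ∎

## 3. A first lift

In this section we lift tame characters, and then lift an arbitrary $\bar\rho$ to characteristic zero. The field $k$ is any perfect field of characteristic $p$.

### 3.1. Tame characters

Let $\theta:I\to\overline{\mathbf F}_p^\times$ have order $n$, and let $m$ be the order of $p$ modulo $n$. Then $G_\theta$ is the Galois group of $K_m=K(\mu_{p^m-1})$. The character $\theta$ is a power of the Kummer character of a $(p^m-1)$-th root of a uniformizer, so it extends to a tame character of $G_\theta$ of finite order.

**3.1.1. Lemma.** *There is a character $\tilde\theta:G_\theta\to\overline{\mathbf Z}_p^\times$ lifting $\theta$ on $I$, which is crystalline over a finite tame extension, and for which $\mathrm{Ind}_{G_\theta}^G\tilde\theta$ has regular weights. If $\theta$ is liftable, we can take $\tilde\theta$ to be crystalline.*

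*Proof.* Begin with a crystalline lift if $\theta$ is liftable, and with a Teichmüller lift otherwise. Let $\chi_0,\dots,\chi_{m-1}$ be the Frobenius conjugates of a Lubin–Tate character of $\mathbf Q_{p^m}$, restricted to $G_\theta$. For each $\iota$ exactly one of them, say $\chi_{j(\iota)}$, has $\iota$-labelled weight $1$, and the others have weight $0$. The index $j(\iota)$ determines $\iota|_{\mathbf Q_{p^m}}$.

Multiply our lift by $\prod_j\chi_j^{cj}$, where $c$ is a large multiple of $p^m-1$. The $\iota$-labelled weights of the induction are the $g\iota$-labelled weights of $\tilde\theta$, for $g\in G/G_\theta$. These are distinct because the $j(g\iota)$ are. ∎

**3.1.2. Proposition.** *Under each hypothesis of Corollary 1.2.2, every $\theta$ is liftable.*

*Proof.* Let $M\subseteq K_m$ be finite over $\mathbf Q_p$, with residue field of order $q$. A Lubin–Tate character of $M$ is crystalline on $G_\theta$. On $I$ its reduction is the Kummer character of a $(q-1)$-th root of a uniformizer of $M$, which has order $(q-1)/\gcd(q-1,e(K_m/M))$. If $n$ divides this order, then $\theta$ is a power of this reduction, and so is liftable.

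If $e(K/M)$ is a power of $p$, use $M\mathbf Q_{p^m}$. This includes the case $K=K_0$. If $k\supseteq\overline{\mathbf F}_p$, use $\mathbf Q_{p^{m'}}$ with $ne'\mid p^{m'}-1$, where $e'$ is the prime-to-$p$ part of $e(K/\mathbf Q_p)$. ∎

**3.1.3. Example.** Let $p$ be odd, let $k$ be the perfection of $\mathbf F_p(t)$, and let $K=K_0(\pi)$ with $\pi^2=p[t]$.

A nontrivial finite extension of $\mathbf Q_p$ inside $K$ would have the form $\mathbf Q_p(\sqrt{pu})$ with $u\in\mathbf Z_p^\times$. This would make $\bar ut$ a square in $k$, which it is not. So $G\to G_{\mathbf Q_p}$ is surjective, and $G$ permutes the embeddings $\iota$ transitively. All labelled weights of a crystalline character are therefore equal, so that the character is an unramified twist of a power of $\epsilon$.

Let $\omega:G\to\mathbf F_p^\times$ be the Kummer character of $\pi^{1/(p-1)}$. Then $\bar\epsilon|_I=\omega^2|_I$, and $\omega|_I$ has even order. Hence $\omega$ has no crystalline lift.

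### 3.2. Lifting the wild filtration

Let $\overline V$ be the $\mathbf F$-vector space underlying $\bar\rho$. Put
$$\overline V^0=\overline V,\qquad\overline V^{i+1}=\sum_{g\in P}(g-1)\overline V^i,\qquad\overline Y_i=\overline V^i/\overline V^{i+1}.$$
As $P$ is pro-$p$, there is an $r<d$ such that $\overline Y_0,\dots,\overline Y_r$ are nonzero and $\overline V^{r+1}=0$.

Choose a representative $\theta$ of each $G$-orbit of characters of $I$ occurring in the $\overline Y_i(-i)$, and choose $\tilde\theta$ by Lemma 3.1.1. Liftability is unaffected by Tate twists, so under the hypothesis of Theorem 1.2.1(2) all the $\tilde\theta$ are crystalline. Enlarge $E$ so that it contains their values, and so that the Jordan–Hölder factors of $\overline V$ are absolutely irreducible.

Let $\Psi$ be the set of $G$-conjugates of the characters $\tilde\theta|_I$. Distinct elements of $\Psi$ have distinct reductions. We can also arrange that
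$$\psi'\ne\psi\epsilon^j|_I\qquad(\psi,\psi'\in\Psi,\ 0<|j|\le d).\tag{3.2.1}$$
Within one orbit this holds because the orbit is finite and $\epsilon|_I$ has infinite order. Different orbits can be separated by twisting by large powers of $\epsilon^{p-1}$.

A lattice or representation is *standard of level $i$* if it has the form
$$\bigoplus_\theta\mathrm{Ind}_{G_\theta}^G(\tilde\theta\otimes U_\theta)(i),$$
with each $U_\theta$ unramified. Morphisms between standard objects of level $i$ correspond to morphisms between the $U_\theta$. The same description applies to $\overline Y_i$, with unramified $\mathbf F$-representations $\overline U_{\theta,i}$ whose Jordan–Hölder factors have dimension at most $\mu(\bar\rho)$.

Being crystalline depends only on the action of inertia. We can therefore fix a finite tame extension $K'/K$ over which all standard representations are crystalline. Under the hypothesis of Theorem 1.2.1(2) we take $K'=K$.

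**3.2.2. Lemma.** *Let $H$ be a profinite group with $\mathrm{cd}_p\,H\le1$. Any chain $\overline U_0\to\dots\to\overline U_r$ of equivariant maps of finite $\mathbf F$-representations of $H$ lifts to a chain of $H$-lattices $U_0\to\dots\to U_r$. Each $U_i$ can be given an invariant filtration whose graded pieces lift the Jordan–Hölder factors of $\overline U_i$.*

*Proof.* As a chain of vector spaces, ours is a sum $\bigoplus_J\mathbf F_J^{\oplus m_J}$ over intervals $J=[a,b]$. Here $\mathbf F_J$ has $\mathbf F$ in the positions of $J$, joined by identity maps. Put $C=\bigoplus_J\mathcal O_J^{\oplus m_J}$.

Over either $\mathcal O$ or $\mathbf F$, the maps from the interval $[a,b]$ to the interval $[a',b']$ form a free module of rank one if $a'\le a\le b'\le b$, and vanish otherwise. So $\mathrm{End}(C)/\varpi=\mathrm{End}(C/\varpi)$, and this algebra is block triangular when the intervals are ordered by $a+b$.

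Through the diagonal blocks $H$ acts on each $\mathbf F^{m_J}$, and we choose bases adapted to composition series of these representations. Let $A\subseteq\mathrm{End}(C)$ consist of the elements whose diagonal blocks preserve the corresponding flags. Then $A^\times\to(A/\varpi)^\times$ is surjective with pro-$p$ kernel, so $H\to(A/\varpi)^\times$ lifts to $A^\times$. ∎

**3.2.3. Proposition.** *The filtered representation $\overline V$ lifts to a filtered lattice $T=T^0\supset\dots\supset T^{r+1}=0$, with $Y_i=T^i/T^{i+1}$ standard of level $i$. In each irreducible constituent of $T[1/p]$, the labelled weights have multiplicity at most $\mu(\bar\rho)$.*

*Proof.* Let $\bar c_i\in Z^1(G,\mathrm{Hom}(\overline Y_i,\overline V^{i+1}))$ define the extension $\overline V^i$. The $P$-coinvariants of $\overline V^{i+1}$ are $\overline Y_{i+1}$, so
$$\Lambda\bigl(\mathrm{Hom}(\overline Y_i,\overline V^{i+1})\bigr)=\mathrm{Hom}_I(\overline Y_i,\overline Y_{i+1}(-1)).$$
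The elements $v(\bar c_i)$ thus form a chain of $G$-equivariant maps $\overline Y_i(-i)\to\overline Y_{i+1}(-i-1)$. Apply Lemma 3.2.2 to the corresponding chains $(\overline U_{\theta,i})_i$, with $H=G_\theta/I$. We obtain standard lattices $Y_i$ lifting $\overline Y_i$, and equivariant maps $N_i:Y_i\to Y_{i+1}(-1)$ lifting $v(\bar c_i)$. The bound on multiplicities follows from the filtrations in that lemma and the regularity of $\mathrm{Ind}\,\tilde\theta$.

Suppose that $T^{i+1}$ has been constructed. The surjection
$$\Lambda\bigl(\mathrm{Hom}(Y_i,T^{i+1})\bigr)\to\Lambda\bigl(\mathrm{Hom}(Y_i,Y_{i+1})\bigr)=\mathrm{Hom}_I(Y_i,Y_{i+1}(-1))$$
has a free target, because distinct elements of $\Psi$ have distinct reductions. It is an isomorphism modulo $\varpi$, and hence an isomorphism. Lemma 2.1.2, with $N=N_i$, now lifts $\bar c_i$. This defines $T^i$. ∎

*Proof of Theorem 1.2.3.* Take $\mathcal O=W(\mathbf F)$, without enlarging $\mathbf F$. Apply Lemma 3.2.2 directly to the chain $\overline Y_i(-i)$, with $H=G/P$, and call the lifts $Y_i(-i)$. Inertia acts on them through a finite group of order prime to $p$. So $\Lambda(\mathrm{Hom}(Y_i,Y_{i+1}))$ is again the free module $\mathrm{Hom}_I(Y_i,Y_{i+1}(-1))$, and the preceding proof applies. ∎

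## 4. Limits of representations

In this section we give conditions under which an extension survives a small change of its two ends, and we construct changes which stay crystalline.

We write $M_n\to M$ if the $M_n$ are representations on the vector space underlying $M$ whose actions converge uniformly on $G$ to that of $M$. We discard finitely many terms of a sequence whenever convenient. A lattice $T\subset M$ is then stable under each $M_n$, and we write $T_n$ for $T$ with this action. For every $c$ we have $T_n/p^c=T/p^c$ once $n$ is large.

### 4.1. Limits of cocycles

**4.1.1. Lemma.** *Let $M_n\to M$, and let $c\in Z^1(G,M)$.*

1. *If $M$ is unobstructed, then so are the $M_n$, and $c$ is a limit of cocycles for the $M_n$.*
2. *Let $M'\subseteq M$ be an unobstructed subrepresentation which is stable under all the $M_n$. Any sequence of cocycles for $M_n/M'$ converging to the image of $c$ lifts to a sequence of cocycles for $M_n$ converging to $c$.*
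3. *Suppose that $M(-1)$ and the $M_n(-1)$ are unramified, and that $v(c)=0$. Then $c$ is a limit of cocycles $c_n$ for the $M_n$ with $v(c_n)=0$.*

*Proof.* For (2), let $T'\subset M'$ be a lattice, and suppose that $p^a$ kills $\Lambda(T')$. Reducing modulo $p^{a+1}$ and using Nakayama's lemma, we see that $p^a$ kills $\Lambda(T'_n)$ for large $n$. Lift the given cocycles to cochains $c_n\to c$. The $2$-cocycles $d_nc_n$ take values in $M'$ and tend to zero. By Lemma 2.1.3 they are coboundaries of $M'$-valued cochains tending to zero, which we subtract from the $c_n$. Taking $M'=M$ gives (1).

For (3), scale $c$ so that it takes values in a lattice $T$. Choose $a_n\to\infty$ with $T_n/\varpi^{a_n}=T/\varpi^{a_n}$. Now lift $c\bmod\varpi^{a_n}$ to $T_n$ by Lemma 2.1.2, with $N=0$. ∎

From now on put $z_n=2(p-1)p^n$, so that $\epsilon^{z_n}=\exp(z_n\ell)$. We say that $M_n\to M$ has *derivative* $\tau\in Z^1(G,\mathrm{End}\,M)$ if $g$ acts on $M_n$ by $(1+z_n\tau(g)+O(z_n^2))g$, uniformly in $g$.

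**4.1.2. Proposition.** *Let $S_n\to S$ and $Q_n\to Q$ have derivatives $\tau_S$ and $\tau_Q$, and let $c\in Z^1(G,\mathrm{Hom}(Q,S))$. Assume that:*

1. *$\tau_S\cup c+c\cup\tau_Q=0$ in $H^2(G,\mathrm{Hom}(Q,S))$;*
2. *$f\tau_S-\tau_Qf\ne0$ in $H^1(I,\mathrm{Hom}(S,Q(1)))$ for every nonzero $f\in\mathrm{Hom}_I(S,Q(1))$.*

*Then $\mathrm{Hom}(Q_n,S_n)$ is unobstructed for large $n$, and $c$ is a limit of cocycles for these representations.*

*Proof.* Put $M=\mathrm{Hom}(Q,S)$, and choose a lattice $T\subset M$. The derivative of $M_n$ is $\tau(x)=\tau_Sx-x\tau_Q$. Condition (1) says that $\tau\cup c=d\eta$ for some cochain $\eta$. Condition (2) says that $f\circ\tau|_I$ is not a coboundary for any nonzero $f\in\mathrm{Hom}_I(M,E(1))$.

We claim that there is an $a$ such that $p^az_n$ kills $\Lambda(T_n)$ for large $n$. If not, then along a subsequence there are surjective linear maps $f_n:T\to\mathcal O(1)$ which are $I$-equivariant for $T_n$ up to an error $o(z_n)$. By compactness we may assume that $f_n\to f\ne0$, and $f$ is then $I$-equivariant for $T$. For $g\in I$ we have
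$$f_n\circ\tau(g)=z_n^{-1}\bigl(\epsilon(g)f_n\circ g^{-1}-f_n\bigr)+o(1).$$
So $f\circ\tau|_I$ is a uniform limit of coboundaries. The coboundaries form a finite-dimensional, hence closed, subspace. This contradicts (2), and the claim follows.

Now $d_n(c-z_n\eta)=O(z_n^2)$. By the claim and Lemma 2.1.3, this $2$-cocycle is the coboundary of a cochain of size $O(z_n)$. Subtracting that cochain from $c-z_n\eta$ gives the required cocycles. ∎

### 4.2. Moving the Hodge filtration

We use the following results of Colmez and Fontaine [CF, Théorème A and §4]. If $D$ is a filtered $\varphi$-module with $V_{\mathrm{cris}}(D)$ finite-dimensional, then $t_H(D')\le t_N(D')$ for all subobjects $D'$. If also $t_H(D)=t_N(D)$, then $D$ is admissible.

**4.2.1. Lemma.** *Let $Q$ be a representation which is crystalline over $K'$, and let $y\in D_{\mathrm{dR}}(\mathrm{End}\,Q)$. There is a sequence $Q_n\to Q$ whose derivative has class $-\exp(y)$, such that each $Q_n$ is crystalline over $K'$ and has the same labelled weights as $Q$.*

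*Proof.* We regard $y$ as a $K\otimes E$-linear endomorphism of $D_{\mathrm{dR}}(Q)$. For large $h$, the $y$-stable module $\mathcal L=\mathrm{Fil}^{-h}B_{\mathrm{dR}}\otimes_KD_{\mathrm{dR}}(Q)$ contains $B_{\mathrm{dR}}^+\otimes Q$. Consider the Banach representations
$$\mathcal B=(B_e\otimes Q)\cap\mathcal L,\qquad\mathcal B'=\mathcal L/(B_{\mathrm{dR}}^+\otimes Q).$$
By (1.7.1), the natural map $f:\mathcal B\to\mathcal B'$ is surjective with kernel $Q$. Choose a continuous $E$-linear section $s$ of $f$, and let $f_y:\mathcal B\to\mathcal B'$ be the equivariant map induced by $y$.

Put $Q_n=\ker(f+z_nf_y)$. For large $n$ the operator $u_n=1+z_nsf_y$ is invertible, and $f+z_nf_y=fu_n$. Thus $u_n$ identifies $Q_n$ with the vector space $Q$, on which $g$ then acts by
$$u_ngu_n^{-1}=\bigl(1+z_n(sf_y-g\,sf_y\,g^{-1})+O(z_n^2)\bigr)g.$$
The derivative has class $-\exp(y)$, by the definition of the connecting map.

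Finally $Q_n=(B_e\otimes Q)\cap(1+z_ny)^{-1}(B_{\mathrm{dR}}^+\otimes Q)$. Over $K'$ this is $V_{\mathrm{cris}}$ of the module $D_{\mathrm{cris}}(Q|_{G_{K'}})$, with its filtration moved by $(1+z_ny)^{-1}$. Moving the filtration changes neither $t_N$ nor the labelled jumps. Since $Q_n$ is finite-dimensional, the new filtered module is admissible. ∎

**4.2.2. Lemma.** *Assume that $k$ is infinite. Let $Q$ be de Rham, with two distinct $\iota$-labelled weights for some $\iota$. Let $M=U(1)\oplus M'$, with $U$ unramified and $M'$ unobstructed. Fix $c\in H^1(G,M)$ and an equivariant pairing $\mathrm{End}(Q)\otimes M\to M$. Then there is a $y\in D_{\mathrm{dR}}(\mathrm{End}\,Q)$ such that $\exp(y)|_I\ne0$ and $\exp(y)\cup c=0$.*

*Proof.* Since $H^2(G,M')=0$, we may project the pairing to $U(1)$. The hypothesis on the weights lets us choose $y_0\notin\mathrm{Fil}^0$. By Tate's theorem, the class
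$$y_0\cup c\in H^1\bigl(G,(\mathrm{Fil}^{-h}B_{\mathrm{dR}}/B_{\mathrm{dR}}^+)\otimes U(1)\bigr)$$
equals $x\cup\ell$ for some $x\in D_K(U)$. This cohomology group is a $K$-vector space. Multiplying by $a\in K_0$ and applying the connecting map of (1.7.1), we obtain
$$\exp(ay_0)\cup c=\exp(ax)\cup\ell.$$
By Lemma 2.2.2 the right side vanishes for an infinite-dimensional space of $a$. The class $\exp(ay_0)|_I$ vanishes only for a finite-dimensional space of $a$. So a suitable multiple $y=ay_0$ has both properties. ∎

## 5. Crystalline lifts

In this section we perturb the lift of Proposition 3.2.3 and prove Theorem 1.2.1. We assume that $k$ is infinite in Sections 5.1 and 5.2.

### 5.1. Generic extensions

Call a representation $V$ *layered* if it has a decreasing filtration $(V^i)$ whose graded pieces $Y_i$ are standard of level $i$, with $0\le i<d$. A linear splitting of the filtration determines cocycles $e_i\in Z^1(G,\mathrm{Hom}(Y_i,Y_{i+1}))$.

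**5.1.1. Lemma.** *Let $V$ be layered. Suppose given $Y_{i,n}\to Y_i$, and cocycles $e_{i,n}\to e_i$ for $\mathrm{Hom}(Y_{i,n},Y_{i+1,n})$. Then there are filtered representations $V_n\to V$ with these graded pieces and cocycles.*

*Proof.* By (3.2.1), $\mathrm{Hom}(Y_i,V^{i+2})$ is unobstructed. So we can construct $V_n^i$ by descending induction on $i$, applying Lemma 4.1.1(2) to $\mathrm{Hom}(Y_i,V^{i+1})$. ∎

Put $\mathfrak g=\bigoplus_i\mathrm{Hom}(Y_i,Y_{i+1})$. Its restriction to $I$ is a sum of characters, all of which are nontrivial by (3.2.1). Call $e\in H^1(G,\mathfrak g)$ *generic* if $f(e|_I)\ne0$ for every nonzero $I$-equivariant map $f$ from $\mathfrak g$ to a sum of characters. It suffices to test this on maps to single characters. Call $V$ generic if the class $(e_i)_i$ is generic.

**5.1.2. Proposition.** *Every layered representation is a limit of generic layered representations with the same graded pieces.*

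*Proof.* We first find one generic class $e'$. Write $\mathfrak g=U(1)\oplus\mathfrak g'$, where $U(1)$ is the part on which $I$ acts by $\epsilon$. Every subquotient of $\mathfrak g'$ is unobstructed and de Rham.

Let $\bigoplus_aS_a$ be the maximal semisimple quotient of $\mathfrak g$, with each $S_a$ irreducible. Choose classes $x_a\in H^1(G,S_a)$ such that the classes attached to isomorphic summands are linearly independent over $\mathrm{End}_G(S_a)$. When $S_a$ is a quotient of $U(1)$, choose $x_a$ in the image of $\exp$. This is possible because that image is infinite-dimensional, and because Lemma 2.2.1 applies to the other summands.

The tuple $(x_a)$ lifts to a class $e'\in H^1(G,\mathfrak g)$. On $U(1)$ this follows from the exactness of $D_K$, and on $\mathfrak g'$ from the vanishing of $H^2$ for its subrepresentations. By construction $e'$ has nonzero image in every irreducible quotient of $\mathfrak g$. This remains true on $I$, since these quotients have no $I$-invariants.

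Suppose that a nonzero $I$-map $f$ to a character kills $e'|_I$. Then so do all its $G$-conjugates. The quotient of $\mathfrak g$ by their common kernel is a nonzero $G$-representation. As an $I$-representation it is a direct summand of a finite sum of their targets. So $e'|_I$ vanishes in this quotient, which is a contradiction. Hence $e'$ is generic.

Genericity of a class is the injectivity of finitely many maps $\mathrm{Hom}_I(\mathfrak g,\psi)\to H^1(I,\psi)$. These maps have finite-dimensional source and depend linearly on the class. So $e+ze'$ is generic for all but finitely many $z\in E$. Apply Lemma 5.1.1 to $e+z_ne'$. ∎

### 5.2. Strings

Let $V$ be a generic layered representation with $Y_0,\dots,Y_r$ nonzero. Refine its filtration to a composition series, and list the constituents starting from the subrepresentation, so that their levels weakly decrease. Cut the series between any two neighbours of the same level. We call the resulting subquotients $R_1,R_2,\dots$ *strings*. Along a string the level drops by exactly $1$ at each step. Let $V_a$ be the quotient of $V$ which remains after removing $R_1,\dots,R_a$.

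**5.2.1. Lemma.** *Each $\mathrm{Hom}(V_a,R_a)$ is unobstructed.*

*Proof.* Assume that $V_a\ne0$, and let $j$ be the lowest level in $R_a$. By the way the cuts were made, $j$ is also the highest level in $V_a$.

Let $\phi:R_a\to V_a(1)$ be $I$-equivariant. By (3.2.1), different levels have no characters of $I$ in common. So $\phi$ respects the filtrations by level, and it vanishes if its associated graded map does. That map has at most two components,
$$\phi_0:\mathrm{gr}^jR_a\to(\mathrm{gr}^{j-1}V_a)(1),\qquad\phi_1:\mathrm{gr}^{j+1}R_a\to(\mathrm{gr}^jV_a)(1).$$

There are natural surjections
$$\mathrm{Hom}(Y_j,Y_{j+1})\to\mathrm{Hom}(\mathrm{gr}^jR_a,\mathrm{gr}^{j+1}R_a),\qquad\mathrm{Hom}(Y_{j-1},Y_j)\to\mathrm{Hom}(\mathrm{gr}^{j-1}V_a,\mathrm{gr}^jV_a),$$
both of which we write as $x\mapsto\bar x$. For the first, note that if $\mathrm{gr}^{j+1}R_a\ne0$, then it is a quotient of $Y_{j+1}$, and $\mathrm{gr}^jR_a$ is a subrepresentation of $Y_j$.

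The compatibility of $\phi$ with extension classes says that the $I$-map
$$\mathfrak g\to\mathrm{Hom}\bigl(\mathrm{gr}^jR_a,(\mathrm{gr}^jV_a)(1)\bigr),\qquad(x_i)\mapsto\phi_1\bar x_j-\bar x_{j-1}\phi_0,$$
kills $e|_I$. By genericity this map is zero. Since $\mathrm{gr}^jR_a$ and $\mathrm{gr}^jV_a$ are nonzero, it follows that $\phi_0=\phi_1=0$. ∎

Call a representation *good* if it is crystalline over $K'$ and its labelled weights have multiplicity at most $\mu(\bar\rho)$.

**5.2.2. Proposition.** *Let $R$ be a string whose constituents are good. Then $R$ is a limit of representations admitting a filtration with good graded pieces $Z_1,Z_2,\dots$, listed from the subrepresentation, such that $\mathrm{Hom}(Z_b,Z_a)$ is unobstructed whenever $a<b$.*

*Proof.* Let $X_1,\dots,X_u$ be the constituents of $R$, and let $c_j\in Z^1(G,\mathrm{Hom}(X_{j+1},X_j))$ be the cocycles joining them. Each $X_j$ belongs to one orbit in $\Psi$. Each index $j<u$ falls into one of four cases:

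- (a) $X_j$ and $X_{j+1}$ belong to the same orbit, which has more than one element.
- (b) They belong to the same one-element orbit, and $v(c_j)\ne0$.
- (c) They belong to the same one-element orbit, and $v(c_j)=0$.
- (d) They belong to different orbits.

We construct sequences $X_{j,n}\to X_j$, with derivatives $\tau_j$, such that each $c_j$ is a limit of cocycles.

*Orbits with more than one element.* If $X_j$ has odd level, keep it constant. If it has even level, apply Lemma 4.2.2 with
$$Q=X_j,\qquad M=\mathrm{Hom}(X_j,X_{j-1})\oplus\mathrm{Hom}(X_{j+1},X_j),\qquad c=(c_{j-1},c_j),$$
and with the pairing given by composition. Missing neighbours are taken to be zero. The hypotheses hold because $\mathrm{Ind}\,\tilde\theta$ has regular weights and $M|_I$ is a sum of characters. Lemma 4.2.1 then gives good representations $X_{j,n}$ with $\tau_j|_I\ne0$ and $c_{j-1}\cup\tau_j=0=\tau_j\cup c_j$.

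Condition (1) of Proposition 4.1.2 therefore holds at every index of type (a). At such an index exactly one of the two derivatives is nonzero. Suppose that it is $\tau_Q$, where $Q=X_{j+1}$. Since $Q|_I$ is semisimple, there is a largest $I$-stable subspace $Q'\subseteq Q$ for which $\tau_Q$ vanishes in $H^1(I,\mathrm{Hom}(Q',Q))$. It is $G$-stable and proper, hence zero. A nonzero $f$ with $\tau_Qf=0$ would have image in $Q'$, so condition (2) holds. If instead $\tau_S$ is the nonzero derivative, argue dually with quotients of $S=X_j$.

*One-element orbits.* Here $X_j=\tilde\theta\otimes U_j(i_j)$, with $U_j$ unramified and irreducible. Any $\alpha_j\in Z^1(G_k,\mathrm{End}\,U_j)$ is the derivative of a sequence of unramified representations $U_{j,n}$. Indeed, on a lattice, $(1+z_n\alpha_j(g))g$ is a homomorphism modulo $p^{-t}z_n^2$ for some fixed $t$, and it lifts because $\mathrm{cd}_p\,G_k\le1$. For an integer $b_j$, put
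$$X_{j,n}=\tilde\theta\otimes U_{j,n}(i_j+b_jz_n),\qquad\text{so that}\qquad\tau_j=\alpha_j+b_j\ell.$$

We choose the pairs $(\alpha_j,b_j)$ successively along each maximal run of constituents belonging to the given orbit, beginning with $(0,0)$.

At an index of type (c), take $(\alpha_{j+1},b_{j+1})=(0,b_j)$. By Lemma 4.1.1(3), $c_j$ is a limit of cocycles killed by $v$.

At an index of type (b), take $b_{j+1}=b_j-1$. The nonzero equivariant map $v(c_j):U_{j+1}\to U_j$ is an isomorphism. Cup product with an unramified class is the connecting map of an extension which splits on $I$. So by Proposition 2.1.1 and Lemma 2.1.2, the map
$$H^1(G_k,\mathrm{End}\,U_{j+1})\xrightarrow{\ c_j\cup\ }H^2(G,\mathrm{Hom}(X_{j+1},X_j))\cong H^1(G_k,\mathrm{Hom}(U_{j+1},U_j))$$
is composition with $\pm v(c_j)$, and is therefore surjective. We can thus choose $\alpha_{j+1}$ so that $\tau_j\cup c_j+c_j\cup\tau_{j+1}=0$. On $I$ we have $f\tau_j-\tau_{j+1}f=\ell f$, which is nonzero if $f\ne0$. Hence Proposition 4.1.2 applies.

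*Conclusion.* At an index of type (d), $\mathrm{Hom}(X_{j+1},X_j)$ is unobstructed, and Lemma 4.1.1(1) applies. Every $c_j$ is now a limit of cocycles, so Lemma 5.1.1 gives $R_n\to R$ with graded pieces $X_{j,n}$.

For $j<j'$ and large $n$, the representation $\mathrm{Hom}(X_{j',n},X_{j,n})$ is unobstructed unless $j'=j+1$ and $j$ has type (c). For neighbours of type (a) or (b) this is part of Proposition 4.1.2. In the remaining cases it holds in the limit, by (3.2.1) or because the orbits differ, and Lemma 4.1.1(1) applies.

Cut $R_n$ at the indices which are not of type (c). Each resulting piece is either a single $X_{j,n}$, or the twist by some $\tilde\theta$ of a representation as in Lemma 2.3.1(2). In the second case its graded pieces have pairwise different weights at each $\iota$. In either case the piece is good. ∎

### 5.3. Proof of Theorem 1.2.1

If $k$ is finite, the theorem is [EG, Theorem 6.4.4]. Assume that $k$ is infinite, and let $T$ be the lift given by Proposition 3.2.3. Every representation sufficiently close to $V=T[1/p]$ preserves $T$ and acts on $T/\varpi$ by $\bar\rho$. It therefore suffices to approximate $V$ by good representations. By Proposition 5.1.2 we may assume that $V$ is generic.

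Apply Proposition 5.2.2 to each string $R_a$, obtaining $R_{a,n}\to R_a$. Fix $n$, and list the good graded pieces of all the $R_{a,n}$ in order as $Z_1,\dots,Z_t$. For each $b$ we have
$$Z_b\bigl((t-b)z_m\bigr)\to Z_b\qquad(m\to\infty).$$
Within each string the representations $\mathrm{Hom}(Z_{b'},Z_b)$, for $b<b'$, are unobstructed. So repeated use of Lemma 4.1.1(1) shows that $R_{a,n}$ is a limit, as $m\to\infty$, of representations having these twists as their graded pieces.

Choose $m=m(n)$ so large that the resulting representations $R'_{a,n}$ are within $1/n$ of the $R_{a,n}$. Enlarging $m$, we may also assume that whenever $b<b'$, every weight of the $b$-th twisted piece exceeds every weight of the $b'$-th by at least $2$.

We still have $R'_{a,n}\to R_a$. By Lemmas 5.2.1 and 4.1.1(1), and descending induction on $a$, there are representations $V'_n\to V$ having the $R'_{a,n}$ as graded pieces. Thus $V'_n$ is a successive extension of good representations whose weights are separated in the sense of Lemma 2.3.1(1). Applying that lemma over $K'$ shows that $V'_n$ is crystalline over $K'$. Different pieces have no weights in common, so $V'_n$ is good. Since $K'=K$ under the hypothesis of (2), this proves (1), (2) and (3).

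Finally, suppose that all Jordan–Hölder factors of $\bar\rho$ are one-dimensional. Then all orbits have one element and $\mu(\bar\rho)=1$, so every constituent of $V$ is a character. The construction preserves the chosen full flag. Along this flag the weights drop by $1$ at the indices of type (c), and by at least $2$ elsewhere. Hence $V'_n$ is ordinary, which proves (4). ∎
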